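\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\bar u}

\begin{document}
\title[A short proof of shock formation in traffic flow models]
{A short proof of shock formation in traffic flow models with Arrhenius
look-ahead dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Liu found thresholds on the initial slope above which shocks form in
the Arrhenius traffic model, for a constant and for a linear interaction
potential, and in a wider class of nonlocal conservation laws. We derive all
three results, with smaller constants in the traffic case, from one short
argument along characteristics. The extreme slopes are never followed in time.
The infimum of the slope over a space-time strip is treated as a constant, and
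a single Riccati inequality first bounds this constant and then forces blow-up.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the breakdown of classical solutions to
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\partial_t u+\partial_x F(u,\ub)=0, & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{array}\right.
\end{equation}
where the flux depends on the density $u$ and on its spatial convolution
$\ub=K*u$ with a given kernel. A solution on $[0,T^*)$ is called
\emph{classical} if it is $C^1$ and if $u$ and $u_x$ are bounded on
$[0,T]\times\R$ for every $T<T^*$. In the language of critical thresholds
\cite{ELT}, we look for a sub-threshold, that is, a condition on $u_0$ that
makes $u_x$ blow up in finite time.

The leading example is the traffic model of Sopasakis and Katsoulakis \cite{SK},
\begin{equation}\label{traffic}
\partial_t u+\partial_x\big(u(1-u)e^{-\ub}\big)=0,\qquad 0\le u\le 1.
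\end{equation}
For a look-ahead distance $\gamma>0$, the constant potential of \cite{SK} and
the linear potential of Kurganov and Polizzi \cite{KP} are
\begin{align}
K(r)&=\frac1\gamma\,\mathbf 1_{[-\gamma,0]}(r),\label{const}\\
K(r)&=\frac2\gamma\Big(1+\frac r\gamma\Big)\mathbf 1_{[-\gamma,0]}(r).\label{lin}
\end{align}
Both satisfy the following assumption, with $k=1/\gamma$ and $k=2/\gamma$
respectively.

\medskip\noindent
$(H_1)$. $K\in L^1(\R)$ vanishes on $(0,\infty)$, is nondecreasing on
$(-\infty,0)$, and $k:=K(0-)$ is finite.
\medskip

D.~Li and T.~Li \cite{LiLi} gave a local theory and several blow-up scenarios
for the constant potential. Lee and Liu \cite{LL} then obtained sub-thresholds
for both potentials and for a general class of fluxes. Their thresholds for
\eqref{traffic} were recently lowered by Chen, Luo and Yin \cite{CLY}. For an
infinite look-ahead distance a sharp threshold is known \cite{LT}.

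Our aim is to prove the theorems of \cite{LL} on shock formation as simply as
possible. The paper is self-contained, so we begin with a local result. Let
$C_b^{1,1/2}$ be the space of bounded $C^1$ functions on $\R$ whose derivative
is bounded and H\"older continuous with exponent $1/2$. It contains $H^2(\R)$.

\begin{theorem}[Local existence]\label{thm1}
Let $F\in C^3(\R^2)$, $K\in L^1\cap BV$ and $u_0\in C_b^{1,1/2}$. Then
\eqref{main} has a unique classical solution on a maximal interval $[0,T^*)$,
and if $T^*<\infty$ then
\[
\lim_{t\to T^*-}\big(\|u(t)\|_\infty+\|u_x(t)\|_\infty\big)=\infty .
\]
If $F(0,\cdot)=F(m,\cdot)=0$ and $0\le u_0\le m$, then $0\le u\le m$. In that
case, and also when $F_{\ub}$ is bounded, $T^*<\infty$ implies
$\|u_x(t)\|_\infty\to\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Consider \eqref{traffic} with any kernel satisfying $(H_1)$ and $k>0$. Let
$u_0\in C_b^{1,1/2}$, $0\le u_0\le1$, and put
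$\nu=\max\{1,\,-k^{-1}\inf u_0'\}$. If
\begin{equation}\label{thr}
\sup u_0'>\Lambda:=\frac k8\Big(1+\sqrt{8+8\nu}\Big),
\end{equation}
then
\[
T^*\le\frac{e^{\|K\|_{L^1}}}{2(\sup u_0'-\Lambda)}
\qquad\text{and}\qquad
\lim_{t\to T^*-}\sup_x u_x(t,x)=+\infty .
\]
\end{theorem}

\begin{corollary}[{\cite[Theorems 1.2 and 1.3]{LL}}]\label{cor3}
Let $u_0\in H^2$ and $0\le u_0\le1$. The slope of the solution of
\eqref{traffic} blows up in finite time if $K$ is given by \eqref{const} and
\begin{equation}\label{LL1}
\sup u_0'>\frac1\gamma\Big(\frac12+\frac{\sqrt2}4
\sqrt{3-\min\{-1,\gamma\inf u_0'\}}\Big),
\end{equation}
or if $K$ is given by \eqref{lin} and
\begin{equation}\label{LL2}
\sup u_0'>\frac1\gamma\Big(1+\frac12\sqrt{6-\min\{-2,\gamma\inf u_0'\}}\Big).
\end{equation}
\end{corollary}

We add three remarks on earlier work.

\medskip\noindent
i) The proof in \cite{LL} follows the method of Seliger \cite{Sel} and of
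Constantin and Escher \cite{CE}. It derives coupled differential inequalities
for $\sup_x u_x$ and $\inf_x u_x$. This takes the theorem of \cite{CE} on the
evolution of extrema, a comparison lemma for Riccati inequalities with moving
roots, and estimates of those roots for each potential. The proof in \cite{CLY}
for the constant potential also follows both extrema by means of \cite{CE}, and
compares the minimum with the solution of an auxiliary ODE. The proof below
needs none of these tools.

\medskip\noindent
ii) For the linear potential, \cite{CLY} follows one characteristic and shows
that $\sup u_0'>1/\gamma$ suffices; see also \cite{Lee} for a related model.
This threshold is recovered in two lines at the end of Section \ref{s31}. For
the constant potential, the threshold of \cite{CLY} is logarithmic in $\nu$,
and we do not recover that refinement.

\medskip\noindent
iii) The equation for the slope, and the plan of bounding the slope from below
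before proving blow-up, are taken from \cite{LL}. For the linear potential, the
lower bound on the coefficient $a$ in Section \ref{s31} also appears in
\cite{CLY}. Section \ref{s2} is the classical method of characteristics. What
we add is the argument for the lower bound and the common treatment of all
kernels.

\medskip
The idea is as follows. Fix $T<T^*$ and let $-n$ be the infimum of $d=u_x$ over
the whole strip $[0,T]\times\R$. Then $n$ is a constant, and along every
characteristic
\[
\dot d\ \ge\ |F_{uu}|\,\big(d^2-A|d|-B-Cn\big)
\]
with $A,B,C$ depending only on the model. Near $d=-n$ the good term is
quadratic in $n$ and the bad terms are at most linear. So if $n$ is large, no
characteristic can descend to that level unless it started there. This bounds
$n$ independently of $T$. The same inequality then drives a large positive
slope to infinity.

The argument uses only the following properties of the flux.

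\medskip\noindent
$(H_2)$. $F\in C^3(\R^2)$, $F(0,\cdot)=F(m,\cdot)=0$, and $F_{uu}<0$,
$F_{\ub}\le0$ on $[0,m]\times[0,m\|K\|_{L^1}]$.

\begin{theorem}\label{thm4}
Under $(H_1)$ and $(H_2)$ there is a nonincreasing function $\lambda$,
depending only on $F$, $m$ and $K$, with the following property. If
$u_0\in C_b^{1,1/2}$, $0\le u_0\le m$ and
\[
\sup u_0'>\lambda(\inf u_0'),
\]
then $T^*<\infty$ and $\sup_x u_x(t,x)\to+\infty$ as $t\to T^*-$.
\end{theorem}

This contains \cite[Theorem 1.4]{LL}, whose hypotheses are stronger; in
particular, no sign of $F_{\ub\ub}$ is needed here.

Section \ref{s2} proves Theorem \ref{thm1}. Section \ref{s3} proves the results
on shock formation.

\section{Local wellposedness and continuation}\label{s2}
Let $[w]$ denote the H\"older seminorm of exponent $1/2$ in $x$, and set
\[
|w|_1=\|w\|_\infty+\|w_x\|_\infty,\qquad \|w\|=|w|_1+[w_x].
\]
We first recall how the linear problem
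\begin{equation}\label{transport}
z_t+pz_x=g,\qquad z(0,\cdot)=u_0\in C_b^{1,1/2}
\end{equation}
is solved. A dot denotes the derivative along a characteristic $\dot X=p(t,X)$.

\begin{lemma}\label{lem21}
Let $p,g,p_x,g_x$ be continuous on $[0,T]\times\R$, with
$|p(t)|_1+|g(t)|_1\le\Gamma$. Then the characteristics issuing from $t=0$ fill
the strip, and \eqref{transport} has a unique $C^1$ solution. Along each
characteristic $z$ and $z_x$ are $C^1$ in $t$, and
\begin{equation}\label{char}
\dot z=g,\qquad \dot z_x=g_x-p_xz_x .
\end{equation}
Moreover,
\begin{align}
|z(t)|_1&\le e^{\Gamma t}\big(|u_0|_1+\Gamma t\big),\label{est1}\\
[z_x(t)]&\le e^{2\Gamma t}\Big([u_0']+\int_0^t\big([g_x]+[p_x]\,|z|_1\big)\,
d\tau\Big).\label{est2}
\end{align}
\end{lemma}

\begin{proof}
The flow $\alpha\mapsto X(t,\alpha)$ is a $C^1$ diffeomorphism of $\R$ with
$\dot X_\alpha=p_xX_\alpha$, and the solution is
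$z(t,X)=u_0(\alpha)+\int_0^tg(\tau,X)\,d\tau$. Differentiation in $\alpha$
gives $z_xX_\alpha=u_0'+\int_0^tg_xX_\alpha\,d\tau$. This yields \eqref{char},
and hence \eqref{est1}. For two distinct characteristics $X,Y$ we have
$|\dot X-\dot Y|\le\Gamma|X-Y|$. So by \eqref{char} the quotient
$Q=(z_x(t,X)-z_x(t,Y))/|X-Y|^{1/2}$ satisfies
$|\dot Q|\le[g_x]+[p_x]\,|z|_1+2\Gamma|Q|$, and \eqref{est2} follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Problem \eqref{main} is \eqref{transport} with $z=u$ and
\[
p=p(u):=F_u(u,\ub),\qquad g=g(u):=-F_{\ub}(u,\ub)\,\ub_x .
\]
Both $\ub=K*u$ and $\ub_x=K'*u$ are convolutions of $u$ with finite measures.
By the chain and product rules, for each $L$ there is thus a constant
$\Gamma_L$ such that $|u|_1,|\tilde u|_1\le L$ implies
\begin{equation}\label{coef}
\begin{gathered}
|p|_1+|g|_1\le\Gamma_L,\qquad [p_x]+[g_x]\le\Gamma_L(1+[u_x]),\\
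\|p(u)-p(\tilde u)\|_\infty+\|g(u)-g(\tilde u)\|_\infty
\le\Gamma_L\|u-\tilde u\|_\infty .
\end{gathered}
\end{equation}

Let $R=\|u_0\|+1$, and let $\mathcal B$ be the set of continuous functions $u$
on $[0,T]\times\R$ with $\|u(t)\|\le R$ for all $t$. It is complete in the
uniform metric. For $u\in\mathcal B$ the derivative $u_x$ is a uniform limit of
difference quotients, hence jointly continuous. Lemma \ref{lem21} therefore
defines a map $u\mapsto z$ with coefficients $p(u),g(u)$. By
\eqref{est1}--\eqref{coef} it sends $\mathcal B$ into itself if $T=T(R)$ is
small. The difference $\zeta=z-\tilde z$ of two images solves
\[
\zeta_t+p(u)\zeta_x=g(u)-g(\tilde u)-\big(p(u)-p(\tilde u)\big)\tilde z_x,
\qquad \zeta(0,\cdot)=0,
\]
so $\sup|\zeta|\le T\,\Gamma_R(1+R)\sup|u-\tilde u|$. For small $T(R)$ the map
is a contraction, and its fixed point is a classical solution. The last
estimate uses only bounds on $|\cdot|_1$, so it also gives uniqueness among
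classical solutions.

Continue the solution to the maximal interval $[0,T^*)$ on which $\|u(t)\|$ is
locally bounded. On this interval $|u(t)|_1$ is continuous, by interpolation,
since $u_t$ is bounded on each strip. Suppose that $T^*<\infty$ and
$|u(t_j)|_1\le L$ for some $t_j\to T^*$. For large $j$, estimate \eqref{est1}
started at $t_j$ with $\Gamma=\Gamma_{L+1}$ prevents $|u|_1$ from reaching
$L+1$ on $[t_j,T^*)$. Then \eqref{est2}, \eqref{coef} and Gronwall's inequality
bound $\|u(t)\|$ up to $T^*$, and the solution extends past $T^*$. This
contradiction shows that $|u(t)|_1\to\infty$.

Finally, $\dot u=-F_{\ub}(u,\ub)\,\ub_x$ along characteristics. Regard $\ub$
and $\ub_x$ as given functions of $t$. If $F(0,\cdot)=F(m,\cdot)=0$, then $0$
and $m$ solve this ODE, so $[0,m]$ is invariant. If $F_{\ub}$ is bounded, then
$|\dot u|$ is at most a constant times $\|u\|_\infty$, so $u$ is bounded on
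bounded time intervals. \qed

\section{Sub-thresholds for shock formation}\label{s3}
Assume $(H_1)$, $(H_2)$ and $0\le u_0\le m$, so that $0\le u\le m$. By $(H_1)$,
the function $s\mapsto K(-s)$ decreases from $k$ to $0$ on $(0,\infty)$. It
therefore equals $k\mu((s,\infty))$ almost everywhere, for some probability
measure $\mu$ on $(0,\infty)$. Consequently
\[
\ub_x=k(v-u),\qquad\text{where}\quad v(t,x)=\int u(t,x+s)\,d\mu(s).
\]
For example, $v(t,x)=u(t,x+\gamma)$ for \eqref{const}, and $v$ is the mean of
$u$ over $[x,x+\gamma]$ for \eqref{lin}. Since $v$ is an average of translates
of $u$,
\[
0\le v\le m,\qquad v_x(t,x)\ge\inf u_x(t,\cdot).
\]
By \eqref{char}, the slope $d=u_x$ satisfies
\[
\dot d=-F_{uu}d^2-2F_{u\ub}\ub_xd-F_{\ub\ub}\ub_x^2-F_{\ub}\ub_{xx}.
\]
Substituting $\ub_x=k(v-u)$ and $\ub_{xx}=k(v_x-d)$, we get
\begin{equation}\label{riccati}
\dot d=|F_{uu}|\,\big(d^2+ad-b+cv_x\big),
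\end{equation}
where
\begin{equation}\label{abc}
a=k\,\frac{F_{\ub}-2F_{u\ub}(v-u)}{|F_{uu}|},\quad
b=k^2\,\frac{F_{\ub\ub}(v-u)^2}{|F_{uu}|},\quad
c=k\,\frac{|F_{\ub}|}{|F_{uu}|}.
\end{equation}

\begin{lemma}\label{key}
Suppose that $|F_{uu}|\ge\delta>0$, $-A_-\le a\le A_+$, $b\le B$ and $c\le C$
along the solution, with constants $A_\pm,B,C\ge0$. Let
\[
N\ge\max\big\{-\inf u_0',\ A_++C+\sqrt B\big\},\qquad
\Lambda=\frac{A_-}2+\sqrt{\frac{A_-^2}4+B+CN}.
\]
{\rm i)} We have $u_x\ge-N$ on $[0,T^*)\times\R$.\\
{\rm ii)} If $\sup u_0'>\Lambda$, then
$T^*\le\delta^{-1}(\sup u_0'-\Lambda)^{-1}$ and $\sup_xu_x\to+\infty$ as
$t\to T^*-$.
\end{lemma}

\begin{proof}
i) Fix $T<T^*$, let $n=-\inf_{[0,T]\times\R}u_x$, and suppose that $n>N$. Then
$n^2>A_+n+B+Cn$, so we can choose $\ell\in(N,n)$ with
$\ell^2>A_+\ell+B+Cn$. Since $v_x\ge-n$, equation \eqref{riccati} gives
$\dot d>0$ at every point of the strip where $d=-\ell$. Each characteristic
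starts with $d>-\ell$, and so never reaches this level. Hence $n\le\ell$, a
contradiction.

ii) By i), $v_x\ge-N$. The roots of $d^2-A_-d-B-CN$ are $\Lambda\ge0$ and a
nonpositive number, so \eqref{riccati} gives
\[
\dot d\ge\delta(d-\Lambda)^2\qquad\text{whenever }d>\Lambda .
\]
Along a characteristic starting where $u_0'(x_0)>\Lambda$, the slope therefore
increases, and
\[
0<\frac1{d-\Lambda}\le\frac1{u_0'(x_0)-\Lambda}-\delta t,\qquad 0\le t<T^*.
\]
This bounds $T^*$. Theorem \ref{thm1} now gives $\|u_x(t)\|_\infty\to\infty$,
and by i) it is the supremum of $u_x$ that diverges.
\end{proof}

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor3}}\label{s31}
The flux $F=u(1-u)e^{-\ub}$ satisfies $(H_2)$ with $m=1$, and
$|F_{uu}|=2e^{-\ub}\ge2e^{-\|K\|_{L^1}}=:\delta$. Formula \eqref{abc} reads
\[
c=\frac k2\,u(1-u),\qquad a=k(1-2u)(v-u)-c,\qquad b=kc\,(v-u)^2 .
\]
The product $(1-2u)(v-u)$ lies between its values at $v=0$ and $v=1$, which are
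$2(u-\frac14)^2-\frac18$ and $2(u-\frac34)^2-\frac18$. So it lies in
$[-\frac18,1]$. With $s=\max\{u,1-u\}$ we also have
$u(1-u)(v-u)^2\le s^3(1-s)\le\frac{27}{256}<\frac18$. Thus we may take
\[
A_-=\frac k4,\qquad A_+=k,\qquad B=\frac{k^2}{16},\qquad C=\frac k8 .
\]
Then $A_++C+\sqrt B=\frac{11}8k$, so $N=k(\nu+\frac38)$ is admissible in Lemma
\ref{key}. It gives
\begin{equation}\label{LambdaN}
\Lambda=\frac k8\Big(1+\sqrt{5+8N/k}\Big)=\frac k8\Big(1+\sqrt{8+8\nu}\Big),
\end{equation}
which proves Theorem \ref{thm2}.

The right-hand sides of \eqref{LL1}, where $k=1/\gamma$, and of \eqref{LL2},
where $k=2/\gamma$, both equal
\[
\frac k8\Big(4+\sqrt{24+8\nu}\Big).
\]
This exceeds $\Lambda$, so Corollary \ref{cor3} follows. \qed

\medskip
For the linear potential even step i) can be skipped, because
$v_x=(u(x+\gamma)-u(x))/\gamma\ge-k/2$. The bound on $T^*$ in step ii) then
holds with $N=k/2$, and the first formula in \eqref{LambdaN} gives the
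threshold $\Lambda=1/\gamma$ of \cite{CLY}.

\subsection{Proof of Theorem \ref{thm4}}
The triple $(u,\ub,v)$ stays in the compact set
$[0,m]\times[0,m\|K\|_{L^1}]\times[0,m]$. On this set $|F_{uu}|$ has a positive
minimum and the functions \eqref{abc} are continuous. So Lemma \ref{key}
applies with constants depending only on $F$, $m$ and $K$, and we may take
\[
\lambda(s)=\frac{A_-}2+
\sqrt{\frac{A_-^2}4+B+C\max\big\{-s,\ A_++C+\sqrt B\big\}}\,.
\]
This function is nonincreasing, as required. \qed

\end{document}
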